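\documentclass[12pt]{amsart}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A heat flow proof of quadratic growth rigidity]{A heat flow proof of quadratic growth rigidity for the complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that smooth plurisubharmonic solutions of $\det u_{i\ov{j}}=1$ on $\C^{n}$ with two-sided quadratic growth are quadratic polynomials. The Laplacian bound comes from one application of the maximum principle, which compares the solution with its heat flow.
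\end{abstract}

\subjclass[2020]{Primary 32W20; Secondary 35J96, 35B53}
\keywords{Complex Monge--Amp\`ere equation, Liouville theorem, Heat flow}

\maketitle

\section{Introduction}

A K\"ahler form on $\C^{n}$ always has a global potential, $\omega=\ddbar u$, and its Ricci form $-\ddbar\log\det u_{i\ov{j}}$ vanishes when
\begin{equation}\label{MA}
\det u_{i\ov{j}} = 1 \ \ \text{on $\C^{n}$}.
\end{equation}
Smooth plurisubharmonic solutions of \eqref{MA} therefore define Calabi--Yau metrics, and one would like to know what forces these metrics to be flat.

Completeness and maximal volume growth are enough for $n=2$, by Tian \cite{Tian06}. They are not enough for $n\geq3$, as the examples of Li \cite{Li19}, Conlon--Rochon \cite{CR21} and Sz\'ekelyhidi \cite{Sze19} show. In every dimension, a bound on $\Delta u$ makes $u_{i\ov{j}}$ constant, by Riebesehl--Schulz \cite{RS84}. Sz\'ekelyhidi \cite[Problem 1.4]{AIM18} asked whether a condition on the size of $u$ can take the place of this bound.

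\begin{problem}\label{problem}
Let $u$ be a smooth plurisubharmonic solution of \eqref{MA} such that
\begin{equation}\label{growth}
C_{0}^{-1}(|z|^{2}+1) \leq u \leq C_{0}(|z|^{2}+1) \ \ \text{on $\C^{n}$}
\end{equation}
with a constant $C_{0}>0$. Must $u$ be a quadratic polynomial?
\end{problem}

Wang \cite{Wang13} treated the case $u=|z|^{2}+o(|z|^{2})$, and Li--Sheng \cite{LS21} the case where $\omega$ is complete. The full problem was settled in October 2026 by Chu--Liu \cite{CL26} and, by a different method, by Hu--Sheng \cite{HS26}. Chu--Liu approximate $u$ by solutions of Dirichlet problems on large balls. They prove second order estimates for these solutions, and control the approximation error through a twisted plurisubharmonic envelope. Hu--Sheng estimate the difference between $u$ and a Green function average of $u$ on finite balls, up to a remainder that decays like a negative power of the radius. Their results go beyond Problem \ref{problem}: they include interior estimates and weak solutions, and in the November version they need only a quadratic lower bound.

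The purpose of this note is to give a simpler solution of Problem \ref{problem}.

\begin{theorem}[Chu--Liu, Hu--Sheng]\label{main}
Every smooth plurisubharmonic function on $\C^{n}$ that satisfies \eqref{MA} and \eqref{growth} is a quadratic polynomial.
\end{theorem}

Here is the idea. By the theorem of Riebesehl--Schulz, which is also the last step in \cite{CL26}, the whole difficulty is to bound $\Delta u$. Let $U$ be the solution of $\de_{t}U=\Delta U$ with initial value $u$. We prove that
\[
U \leq u+Kt
\]
for an explicit constant $K$, and then let $t\to0$. If $U-u-Kt$ had a maximum at a positive time, then $K\leq\Delta U\leq\Delta u$ at that point. So it is enough to bound $\Delta u$ at the maximum point alone. We perturb $U-u-Kt$ in such a way that the maximum exists and the complex Hessian of $u$ is bounded from below there, and \eqref{MA} turns this lower bound into an upper bound. The argument takes place on all of $\C^{n}$ at once. It involves no envelopes, Dirichlet problems, exhaustion or iteration, and it never differentiates the equation.

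Several ingredients come from earlier work. Estimating an average of $u$ minus $u$ is central to both \cite{CL26} and \cite{HS26}, and the Laplacian bound of \cite{HS26} is obtained by shrinking the radius of the average, just as we let $t\to0$. Taking a convex combination with a multiple of $|z|^{2}$, and bounding $\Delta u$ at a touching point by means of the equation, appear in \cite[Lemmas 3.3 and 4.3]{CL26}. That averages of solutions are subsolutions is classical (cf.\ \cite{BT76}), and so is the quadratic penalization of an almost maximum point (cf.\ \cite{CIL92}). What we add is the use of the heat flow, with time as a variable in the maximum principle, and the test function \eqref{Q}.

\bigskip

Section \ref{sec:heat} records three elementary properties of $U$. Section \ref{sec:comparison} contains the maximum principle argument, and Section \ref{sec:proof} deduces Theorem \ref{main}.

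\section{Estimates for the heat flow}\label{sec:heat}

From now on, $u$ is as in Theorem \ref{main}. We write
\[
\Delta := \sum_{i=1}^{n}\de_{i}\de_{\ov{i}}, \ \ \ c := C_{0}^{-1}.
\]
The heat kernel of $\Delta$ is $p_{t}(w):=(\pi t)^{-n}e^{-|w|^{2}/t}$. It is even, has integral $1$, and satisfies
\begin{equation}\label{moments}
\int_{\C^{n}}w_{i}w_{j}\,p_{t}(w)\,\mathrm{d}w=0, \ \ \
\int_{\C^{n}}w_{i}\ov{w}_{j}\,p_{t}(w)\,\mathrm{d}w=t\delta_{ij}.
\end{equation}
Define $U(z,0):=u(z)$ and, for $t>0$,
\[
U(z,t) := (u*p_{t})(z) = \int_{\C^{n}}u(z-w)\,p_{t}(w)\,\mathrm{d}w.
\]
Because $u$ is continuous and grows at most quadratically, $U$ is continuous on $\C^{n}\times[0,\infty)$, and for $t>0$ it is smooth and solves $\de_{t}U=\Delta U$.

\begin{lemma}\label{heat lemma}
The function $U$ has the following properties.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $c(|z|^{2}+1)\leq U\leq C_{0}(|z|^{2}+n+1)$ on $\C^{n}\times[0,1]$.
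\item[(ii)] For each $z\in\C^{n}$, $\big(U(z,t)-u(z)\big)/t\to\Delta u(z)$ as $t\to0^{+}$.
\item[(iii)] If $B$ is a positive definite Hermitian matrix with $\det B=1$, then for $t>0$,
\[
\tr\big(B\cdot(U_{i\ov{j}})\big)\geq n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), convolve \eqref{growth} with $p_{t}$ and use $|z|^{2}*p_{t}=|z|^{2}+nt$.

For (ii), let $T(w)$ be the second order Taylor polynomial of $w\mapsto u(z-w)$ at $w=0$. Then $|u(z-w)-T(w)|\leq C_{z}|w|^{3}$ for all $w\in\C^{n}$: this holds for $|w|\leq1$ by smoothness, and for $|w|\geq1$ by \eqref{growth}. Integrating against $p_{t}$ and using \eqref{moments}, we get $U(z,t)=u(z)+t\Delta u(z)+O(t^{3/2})$.

For (iii), consider the constant coefficient operator $Lf:=\tr\big(B\cdot(f_{i\ov{j}})\big)$. By \eqref{MA} and the AM--GM inequality, $Lu\geq n$ on $\C^{n}$. Take $0\leq\chi\in C_{c}^{\infty}(\C^{n})$ equal to $1$ near the origin, and put $\chi_{R}(w):=\chi(w/R)$. Then
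\[
u*L(\chi_{R}\,p_{t}) = (Lu)*(\chi_{R}\,p_{t}) \geq n\int_{\C^{n}}\chi_{R}\,p_{t}.
\]
Let $R\to\infty$. Since $u$ grows quadratically, while $p_{t}$ and its derivatives decay rapidly, dominated convergence gives $LU=u*Lp_{t}\geq n$.
\end{proof}

\section{Comparison with the heat flow}\label{sec:comparison}

The next proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $K:=n(2nC_{0})^{n-1}$. Then $U\leq u+Kt$ on $\C^{n}\times[0,1]$.
\end{proposition}

\begin{proof}
Put $V:=U-c|z|^{2}$. By (i) of Lemma \ref{heat lemma},
\[
0<V\leq C_{0}(|z|^{2}+n+1) \ \ \text{on $\C^{n}\times[0,1]$}.
\]
Define
\[
A := \sup_{\C^{n}\times[0,1]}\frac{U-u-Kt}{V}.
\]
We have $A\leq1$ because $u\geq c|z|^{2}$, and we must show that $A\leq0$. Assume instead that $A>0$. Fix $a\in(0,A)$ so close to $A$ that
\begin{equation}\label{choice of a}
(A-a)C_{0} < \frac{ac}{2}.
\end{equation}
As $a<A$, there is a point $(z_{0},t_{0})\in\C^{n}\times[0,1]$ at which $U-u-Kt>aV$. Our test function is
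\begin{equation}\label{Q}
\begin{split}
Q := {} & U-u-Kt-aV-\frac{ac}{2}|z-z_{0}|^{2} \\
= {} & (1-a)U-u-Kt+ac|z|^{2}-\frac{ac}{2}|z-z_{0}|^{2}.
\end{split}
\end{equation}

\bigskip
\noindent
{\bf Step 1.} $Q$ attains its maximum over $\C^{n}\times[0,1]$ at a point $(z_{1},t_{1})$ with $t_{1}>0$.
\bigskip

The definition of $A$ gives
\[
Q \leq (A-a)V-\frac{ac}{2}|z-z_{0}|^{2} \leq (A-a)C_{0}(|z|^{2}+n+1)-\frac{ac}{2}|z-z_{0}|^{2}.
\]
By \eqref{choice of a}, the right side tends to $-\infty$ as $|z|\to\infty$, so the maximum is attained. It is not attained at $t=0$, since $Q(z_{0},t_{0})>0$ whereas $Q(z,0)\leq-aV(z,0)<0$ for all $z$.

\bigskip
\noindent
{\bf Step 2.} $\Delta u(z_{1})\leq K$.
\bigskip

Let $H:=(u_{i\ov{j}}(z_{1}))$ and $M:=(U_{i\ov{j}}(z_{1},t_{1}))$. The complex Hessian of $Q$ is nonpositive at $(z_{1},t_{1})$. By the second line of \eqref{Q}, this says that
\begin{equation}\label{matrix inequality}
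(1-a)M+\frac{ac}{2}I \leq H.
\end{equation}
The matrix $H$ is positive definite with determinant $1$, so (iii) of Lemma \ref{heat lemma} gives $\tr(H^{-1}M)\geq n$. Taking the trace of \eqref{matrix inequality} against $H^{-1}$ and using $a<1$, we find
\[
(1-a)n+\frac{ac}{2}\tr H^{-1} \leq n.
\]
The parameter $a$ now cancels, leaving $\tr H^{-1}\leq 2nC_{0}$. Thus every eigenvalue of $H$ is at least $(2nC_{0})^{-1}$. The product of the eigenvalues is $1$, so each of them is at most $(2nC_{0})^{n-1}$. Hence $\tr H\leq K$.

\bigskip
\noindent
{\bf Step 3.} $\de_{t}Q(z_{1},t_{1})<0$.
\bigskip

We use the heat equation, then the trace of \eqref{matrix inequality}, and then Step 2:
\[
\de_{t}Q(z_{1},t_{1}) = (1-a)\tr M-K < \tr H-K \leq 0.
\]
On the other hand, $t_{1}\in(0,1]$ maximizes $Q(z_{1},\cdot)$ over $[0,1]$, so $\de_{t}Q(z_{1},t_{1})\geq0$. This contradiction shows that $A\leq0$.
\end{proof}

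\section{Proof of Theorem \ref{main}}\label{sec:proof}

We need the classical Liouville theorem for solutions with bounded complex Hessian, which is a consequence of Calabi's third order estimate.

\begin{theorem}[{Riebesehl--Schulz \cite[Theorem 2]{RS84}}]\label{RS}
Let $v$ be a smooth function with $\det v_{i\ov{j}}=1$ and $\Lambda^{-1}I\leq(v_{i\ov{j}})\leq\Lambda I$ on $\C^{n}$, for some constant $\Lambda>0$. Then every $v_{i\ov{j}}$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} and (ii) of Lemma \ref{heat lemma} give
\[
\Delta u(z) = \lim_{t\to0^{+}}\frac{U(z,t)-u(z)}{t} \leq K \ \ \text{for all $z\in\C^{n}$}.
\]
The eigenvalues of $(u_{i\ov{j}})$ are positive with product $1$, so they lie in $[K^{1-n},K]$. By Theorem \ref{RS}, the $u_{i\ov{j}}$ are constants. The function
\[
h := u-\sum_{i,j}u_{i\ov{j}}\,z_{i}\ov{z}_{j}
\]
is then harmonic, and $|h|\leq C(|z|^{2}+1)$ by \eqref{growth}. A harmonic function with this growth is a polynomial of degree at most two. Therefore $u$ is a quadratic polynomial.
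\end{proof}

\begin{remark}
The proof of Proposition \ref{key} works for any $c>0$ such that $u\geq c(|z|^{2}+1)$, and it yields a bound that depends only on $n$ and $c$. Take $\delta\in(0,c)$, and replace $ac/2$ by $a\delta$ in \eqref{choice of a} and \eqref{Q}. Step 2 then gives $\tr H^{-1}\leq n/(c-\delta)$. By Maclaurin's inequality $\tr H\leq n(\tr H^{-1}/n)^{n-1}$, we may take $K=n(c-\delta)^{1-n}$. Letting $\delta\to0$, we obtain
\[
\Delta u \leq nc^{1-n},
\]
with equality for $u=|z|^{2}+1$ and $c=1$. If $u=|z|^{2}+o(|z|^{2})$, then every $c<1$ is allowed after adding a constant to $u$. So $\Delta u\leq n$, and the equality case of the AM--GM inequality gives $u_{i\ov{j}}=\delta_{ij}$. This recovers the theorem of \cite{Wang13} for smooth solutions without using Theorem \ref{RS}.
\end{remark}

\end{document}
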